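\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large{\bf Central limit theorems for the free energy of\\ periodic elastic media up to dimension three}}
\end{center}
\begin{center}
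Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent {\bf Abstract:}
We prove that the free energy of the random-phase sine-Gordon model is asymptotically Gaussian in dimension $d\leq 3$, at every temperature (zero included) and for every strength of the disorder. Its variance is asymptotic to a positive multiple of the volume. The case $d=3$ is that of the Bragg glass. The result follows from a criterion for semiconcave functionals of a Gaussian field which assumes no decay of correlations.\\
}

{\small \noindent {\bf Key words}: Central limit theorem; Ornstein-Uhlenbeck semigroup; disordered systems; random-phase sine-Gordon model; Bragg glass.}

\section{Introduction}

Let $\{\theta_x\}_{x\in\Z^d}$ be independent random variables, uniformly distributed on $[0,1]$, let $\lambda>0$, and set $\Lambda_L=\{1,\ldots,L\}^d$. To a function $\phi:\Z^d\to\R$ vanishing outside $\Lambda_L$, the random-phase sine-Gordon model assigns the energy
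\[
H(\phi)=\frac12\sum_{x\sim y}(\phi_x-\phi_y)^2-\lambda\sum_{x\in\Lambda_L}\cos 2\pi(\phi_x-\theta_x),
\]
where the first sum runs over the edges of $\Z^d$. The free energy at inverse temperature $\beta$ is the random variable
\[
F_L=-\frac1\beta\log\int_{\R^{\Lambda_L}}e^{-\beta H(\phi)}d\phi,
\]
and we put $F_L=\min H$ when $\beta=\infty$. Its variance is easily seen to be $O(L^d)$. The question is whether there exists $\sigma>0$ such that
\begin{equation}\label{clt}
\frac{F_L-E[F_L]}{L^{d/2}}\,\overset{\rm law}{\longrightarrow}\,\NN(0,\sigma^2),\quad\mbox{as $L\to\infty$}.
\end{equation}

This model is the standard description of a periodic structure pinned by impurities. It goes back to Larkin \cite{Larkin} for vortex lattices, to Fukuyama and Lee \cite{FL} for charge density waves, and to Cardy and Ostlund \cite{CO} for the planar XY model in a random field. In dimension three it is expected to be in a glassy phase with long-range correlations, the Bragg glass of Giamarchi and Le Doussal \cite{GL}, however small $\lambda$ may be.

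The general problem of the fluctuations of the free energy of a disordered lattice system was taken up by Wehr and Aizenman \cite{WA}, who obtained variance bounds for a large class of models. Chatterjee \cite{Ch19} proved the central limit theorem for the random field Ising model at all temperatures. He worked with the plus or minus boundary condition, for which monotonicity makes the influence of a site almost local. No such extremal boundary condition exists for a real-valued field.
Another approach originates in the rounding argument of Aizenman and Wehr \cite{AW}, made quantitative by Dario, Harel and Peled \cite{DHP}. It exploits the fact that, in the plane, the perimeter of a box has the order of the square root of its volume. We refer to Su \cite{Su} for a recent use of perimeter bounds in the study of the fluctuations of planar Euclidean tours. In dimension three the boundary of a box is too large for this comparison. For systems with a continuous symmetry, \cite{AW,DHP} reach dimension four, but they then control the magnetization rather than the whole dependence of the free energy on the disorder. Finally, the second order Poincar\'e inequalities of Chatterjee \cite{Ch09} and of Nourdin, Peccati and Reinert \cite{NPR} require moment bounds on the Hessian of $F_L$. Such bounds are not available, and at zero temperature the Hessian is only a measure. To our knowledge, no limit law for $F_L$ was known in dimension three for any value of $(\beta,\lambda)$.

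The purpose of this article is to prove (\ref{clt}) for $d\leq 3$, for all $\lambda>0$ and all $\beta\in(0,\infty]$, and for a general class of periodic random potentials. We first establish an abstract criterion. It asks that the state of one large system in a box $B$ can be imposed on another large system at a cost $O(|B|^{1/2})$, in probability only. We then show that, for a box of side $\ell$ in an elastic medium, this cost is at most the capacity $\ell^{d-2}$ of the box times the square of the height fluctuations. The latter are $O(\ell^{(4-d)/4})$, by an argument which we adapt from Dembin, Elboim, Hadas and Peled \cite{DEHP}. The product is $\ell^{d/2}$, which is exactly what the criterion allows.

Here is the plan. Section 2 collects the tools from Gaussian analysis. Section 3 contains the abstract criterion and its almost sure counterpart. Section 4 applies them to periodic elastic media, the main result being Theorem \ref{main}. Section 5 shows that the limiting variance is positive, and ends with a comment on the dimensions $d\geq 4$, which we do not cover.

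\section{Elements of Gaussian analysis}\label{s:gauss}

The facts recalled without proof in this section can be found in the book of Nourdin and Peccati \cite{NPbook}.

Fix $d,m\geq 1$, and let $g=\{g_x\}_{x\in\Z^d}$ be independent standard Gaussian vectors in $\R^m$. The shifts are defined by $(\tau_xg)_y=g_{x+y}$. If $B\subset\Z^d$ is finite, a vector $z\in(\R^m)^B$ is extended by zero outside $B$, and $|z|$ is its Euclidean norm. By a {\sl functional} we mean a Lipschitz function $F$ of finitely many of the $g_x$. Its gradient with respect to $g_x$ exists almost everywhere and is denoted by $D_xF$.

Let $g'$ and $g''$ be independent copies of $g$. The Ornstein-Uhlenbeck semigroup is given by
\[
P_sF(g')=E\big[F(\rho g'+\alpha g'')\,\big|\,g'\big],\qquad \rho=e^{-s},\quad \alpha=\sqrt{1-e^{-2s}}.
\]
It is a strongly continuous semigroup of self-adjoint contractions of $L^2$ which commutes with the shifts, and $D_xP_sF=e^{-s}P_sD_xF$. For two functionals $F$ and $G$,
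\begin{equation}\label{cov}
\Cov[F,G]=\int_0^\infty e^{-s}\sum_x E[D_xG\cdot P_sD_xF]\,ds.
\end{equation}
Since $(1-e^{-\e q})^2\leq\e q$, the chaotic expansion of $F$ gives
\begin{equation}\label{smooth}
E\big[(F-P_\e F)^2\big]\leq \e\sum_xE\big[|D_xF|^2\big].
\end{equation}
Moreover, if $F$ has Lipschitz constant $\kappa$, then
\begin{equation}\label{conc}
P(F-E[F]>u)\leq e^{-u^2/(2\kappa^2)},\qquad u\geq0.
\end{equation}
We write
\[
\Gamma(F)=\int_0^\infty e^{-s}\sum_x D_xF\cdot P_sD_xF\,ds,
\]
which is the quantity $\langle DF,-DL^{-1}F\rangle$ of \cite{NP}. The next lemma is a variant of \cite[Lemma 2.2]{BNT}, and we follow the argument given there.

\begin{lemma}\label{l:char}
For every centered functional $F$, every $v\geq0$ and every $t\in\R$,
\[
\big|E[e^{itF}]-e^{-vt^2/2}\big|\leq\frac{t^2}2\,E\big|\Gamma(F)-v\big|.
\]
\end{lemma}
{\bf Proof}. By (\ref{cov}), $E[Fe^{itF}]=itE[e^{itF}\Gamma(F)]$. Hence the derivative of $e^{vt^2/2}E[e^{itF}]$ is $te^{vt^2/2}E[e^{itF}(v-\Gamma(F))]$. It remains to integrate from $0$ to $t$ and to divide by $e^{vt^2/2}$.
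\fin

For $K>0$, let $\mathcal{S}_K$ be the class of functionals $F$ which are $K$-Lipschitz in each $g_x$ and such that $z\mapsto F(g+z)-K|z|^2/2$ is concave. Given $F\in\mathcal{S}_K$ and $s>0$, we introduce the $m\times m$ matrices
\[
M_{xy}=\rho^{-2}D_xD_yP_sF(g')=\alpha^{-1}E\big[g''_x\otimes D_yF(\rho g'+\alpha g'')\,\big|\,g'\big].
\]
The coordinates of $g''$ are orthonormal and $|D_yF|\leq K$. Thus Bessel's inequality yields, for the Hilbert-Schmidt norm,
\begin{equation}\label{bessel}
\sum_x|M_{xy}|^2\leq K^2/\alpha^2\quad\mbox{for every $y$}.
\end{equation}
We denote by $\|M_B\|$ the operator norm of the symmetric matrix $(M_{xy})_{x,y\in B}$. Because of concavity, this averaged Hessian controls the error made when $F$ itself is linearized.

\begin{lemma}\label{l:lin}
Let $F\in\mathcal{S}_K$ and $g=\rho g'+\alpha g''$. Let $z\in(\R^m)^B$ be a measurable function of $g'$ with $|z|\leq r$, and set
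\[
Y=F(g)+z\cdot DF(g)+\frac K2|z|^2-F(g+z).
\]
For every $\delta>0$, there is a constant $C_0$, depending only on $\delta$, $r$ and $s$, such that
\[
P(Y>u)\leq\delta+C_0\,\frac{K+E\|M_B\|}{u},\qquad u>0.
\]
\end{lemma}
{\bf Proof}. We condition on $g'$, and we may suppose that $z\neq0$. Put $e=z/|z|$ and write $\alpha g''=\xi e+g^\perp$, where $\xi=\alpha\, e\cdot g''$ is $\NN(0,\alpha^2)$ and independent of $g^\perp$. Given $g^\perp$, the function
\[
f(t)=\frac K2t^2-F(\rho g'+g^\perp+te)
\]
is convex, so that $f''$ is a nonnegative measure. Almost surely,
\[
0\leq Y=f(\xi+|z|)-f(\xi)-|z|f'(\xi)\leq r\,f''([\xi,\xi+r]).
\]
Choose $a$ with $P(|\xi|>a)\leq\delta$, and let $p$ be the density of $\xi$. As $p$ is bounded below on $[-a,a+r]$, we have $Y\leq C_0\int p\,df''$ on the event $\{|\xi|\leq a\}$. An integration by parts gives
\[
\int p\,df''=\alpha^{-2}\int tf'(t)p(t)dt.
\]
The average of this expression over $g^\perp$ is
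\[
K-\alpha^{-1}E\big[(e\cdot g'')(e\cdot DF(g))\,\big|\,g'\big]=K-e\cdot M_Be\leq K+\|M_B\|.
\]
Markov's inequality finishes the proof.
\fin

\section{A criterion for the asymptotic normality of extensive functionals}\label{s:crit}

A {\sl cube of side $L$} is a translate of $\Lambda_L$. We write $\CC(x,r)=\{y\in\Z^d:|y-x|_\infty\leq r\}$, and we say that $x$ is {\sl $\delta$-interior} to a cube $\Lambda$ of side $L$ if $\CC(x,\delta L)\subset\Lambda$. The proportion of the points of $\Lambda$ which are not $\delta$-interior is at most $2d\delta$.

Our abstract result, which is valid in any dimension, reads as follows.

\begin{thm}\label{crit}
For each cube $\Lambda$, let $F_\Lambda$ be a function of $\{g_x\}_{x\in\Lambda}$. Assume the two conditions below.
\begin{itemize}
\item[$(A_0)$] There is $K$ such that $F_\Lambda\in\mathcal{S}_K$ for all $\Lambda$, and $F_{\Lambda+x}=F_\Lambda\circ\tau_x$ for all $x$.
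\item[$(A_1)$] For every $\delta\in(0,1)$, there is $A\geq1$ with the following property. Let $\ell\geq1$ and $B=\Lambda_\ell$. If $0$ is $\delta$-interior to two cubes $\Lambda$ and $\Lambda'$ whose sides are large enough in terms of $\delta$ and $\ell$, then, with probability at least $1-\delta$, we have for all $z\in(\R^m)^B$
\begin{equation}\label{glue}
F_\Lambda(g+z)\leq F_\Lambda(g)+z\cdot DF_{\Lambda'}(g)+\frac K2|z|^2+|B|^{1/2}\big(A+\delta|z|\big).
\end{equation}
\end{itemize}
Set $G_L=L^{-d/2}(F_{\Lambda_L}-E[F_{\Lambda_L}])$. Then $E[G_L^2]$ converges to a finite limit $\sigma^2$, and $G_L\overset{\rm law}{\longrightarrow}\NN(0,\sigma^2)$ as $L\to\infty$.
\end{thm}

\begin{rem}
{\rm
If $\Lambda'=\Lambda$, then (\ref{glue}) holds without its last term, by concavity. The content of $(A_1)$ is that one may use the gradient of {\sl another} system, with a constant $A$ which does not depend on $\ell$. Some condition of this kind is needed: for $m=1$, the functionals $F_\Lambda=-|\sum_{x\in\Lambda}g_x|$ satisfy $(A_0)$ and have a non-Gaussian limit.
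}
\end{rem}
{\bf Proof of Theorem \ref{crit}}. We shall show that the gradient of $F_\Lambda$, once smoothed by $P_s$, has an infinite volume limit. Let $X$ and $X'$ be uniformly distributed on $\Lambda_L$ and $\Lambda_{L'}$, independent of each other and of the Gaussian fields. Put
\[
\Lambda=\Lambda_L-X,\qquad\Lambda'=\Lambda_{L'}-X',\qquad u_x=D_xF_\Lambda-D_xF_{\Lambda'},
\]
so that $|u_x|\leq 2K$. Expectations include $X$ and $X'$, while $P_s$ acts on the Gaussian field only.

\medskip
\noindent{\it Step 1.} We claim that, for every $s>0$,
\begin{equation}\label{cauchy}
E\big[|P_{s/2}u_0|^2\big]\longrightarrow0,\quad\mbox{as $L,L'\to\infty$}.
\end{equation}
Fix $\delta\in(0,1)$, take $A$ from $(A_1)$, and set $T=A/\delta$. Let $C_0$ be the constant of Lemma \ref{l:lin} for $r=2KT$. Choose an integer $N$ with $3C_0K/(\alpha\sqrt N)\leq\delta$, and then integers $0=\ell_0<\ell_1<\cdots<\ell_N$ such that
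\begin{equation}\label{scales}
\ell_i^{d/2}\geq\sqrt N\,(2\ell_{i-1}+1)^d,\qquad i=1,\ldots,N.
\end{equation}
None of these choices depends on $L$ or $L'$. We take $L$ and $L'$ so large that $(A_1)$ applies to each of $\ell_1,\ldots,\ell_N$.

Let $M$ be the matrix associated with $F_\Lambda$, and define
\[
\mu_i=\sum_{x:\,\ell_{i-1}<|x|_\infty\leq\ell_i}E\big[|M_{x0}|^2\big].
\]
By (\ref{bessel}), there is an index $i$, which may depend on $L$, such that $\mu_i\leq K^2/(\alpha^2N)$. We work in the box $B=\Lambda_{\ell_i}$ and split $M_B$ into two parts. By (\ref{bessel}) and Schur's test, the part where $|x-y|_\infty\leq\ell_{i-1}$ has operator norm at most $(2\ell_{i-1}+1)^dK/\alpha$. To treat the other part, observe that for each $y$
\[
\sum_{x:\,\ell_{i-1}<|x-y|_\infty\leq\ell_i}E\big[|M_{xy}|^2\big]\leq\mu_i.
\]
Indeed, by $(A_0)$ the left-hand side has the form $E[f(X+y)]$, where $f\geq0$ vanishes outside $\Lambda_L$ and $E[f(X)]=\mu_i$. The expected Hilbert-Schmidt norm of the second part is therefore at most $(|B|\mu_i)^{1/2}$. In view of (\ref{scales}), we obtain
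\begin{equation}\label{op}
K+E\|M_B\|\leq\frac{3K}{\alpha\sqrt N}\,|B|^{1/2}\leq\frac{\delta}{C_0}\,|B|^{1/2}.
\end{equation}

Now write $g=\rho g'+\alpha g''$ and choose
\[
z_x=T|B|^{-1/2}u_x(g'),\qquad x\in B.
\]
Then $|z|\leq2KT$. Let $Y$ be as in Lemma \ref{l:lin}, with $F=F_\Lambda$. Applying this lemma conditionally on $(X,X')$ and using (\ref{op}), we get $P(Y>A|B|^{1/2})\leq2\delta$. Besides, (\ref{glue}) holds with probability at least $1-(4d+1)\delta$, and it can be rewritten as
\[
z\cdot u(g)\leq Y+|B|^{1/2}(A+\delta|z|).
\]
We divide by $T|B|^{1/2}$. Outside an event of probability at most $(4d+3)\delta$, it follows that
\[
S:=\frac1{|B|}\sum_{x\in B}u_x(g')\cdot u_x(g)\leq(2+2K)\delta.
\]
Since $|S|\leq4K^2$, we deduce that
\[
\frac1{|B|}\sum_{x\in B}E\big[|P_{s/2}u_x|^2\big]=E[S]\leq\big(2+2K+4K^2(4d+3)\big)\delta.
\]
Replacing $u_0$ by $u_x$ amounts to replacing $(X,X')$ by $(X+x,X'+x)$ and shifting the field. For $x\in B$, this changes the law of $(X,X')$ by at most $d\ell_N(1/L+1/L')$ in total variation. Letting $L,L'\to\infty$ and then $\delta\to0$ proves (\ref{cauchy}).

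\medskip
\noindent{\it Step 2.} Let $R_L$ be the average of $D_0F_{\Lambda_L-X}$ over $X$. It is a function of $g$, bounded by $K$. Let $R$ be a weak limit point of $\{R_L\}$ in $L^2$, so that $|R|\leq K$. By (\ref{cauchy}) and Jensen's inequality, for each $s>0$ the sequence $\{P_sR_L\}$ is Cauchy in $L^2$, and its limit can only be $P_sR$. Averaging in (\ref{cauchy}) over $X'$ alone, we also see that $P_sD_0F_{\Lambda_L-X}-P_sR_L\to0$ in $L^2$. Because $D_xF_{\Lambda_L}=(D_0F_{\Lambda_L-x})\circ\tau_x$, we arrive at
\begin{equation}\label{limit}
\frac1{L^d}\sum_{x\in\Lambda_L}E\Big[\big|P_sD_xF_{\Lambda_L}-(P_sR)\circ\tau_x\big|^2\Big]\longrightarrow0\quad\mbox{for every $s>0$}.
\end{equation}

\medskip
\noindent{\it Step 3.} For $\e\geq0$, set
\[
\sigma_\e^2=e^{-2\e}\int_0^\infty e^{-s}E\big[|P_{\e+s/2}R|^2\big]ds.
\]
This is a continuous function of $\e$. By (\ref{cov}), (\ref{limit}) and dominated convergence, $E[G_L^2]\to\sigma^2:=\sigma_0^2$. For $\e>0$, we have
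\[
\Gamma(P_\e G_L)=e^{-2\e}\int_0^\infty e^{-s}\frac1{L^d}\sum_{x\in\Lambda_L}P_\e D_xF_{\Lambda_L}\cdot P_{\e+s}D_xF_{\Lambda_L}\,ds.
\]
All the factors are bounded by $K$. By (\ref{limit}), we may replace the summand by $(P_\e R\cdot P_{\e+s}R)\circ\tau_x$, with a total error which tends to zero in $L^1$. The mean ergodic theorem then shows that $\Gamma(P_\e G_L)\to\sigma_\e^2$ in $L^1$. Combining Lemma \ref{l:char} with (\ref{smooth}), we find that
\[
\limsup_{L\to\infty}\big|E[e^{itG_L}]-e^{-\sigma_\e^2t^2/2}\big|\leq K|t|\sqrt\e.
\]
We let $\e\to0$ to conclude.
\fin

The convergence can also be observed on a single realization of the field. The argument is the classical one of Lacey and Philipp \cite{LP}.

\begin{cor}\label{as}
Under the assumptions of Theorem \ref{crit}, the measures
\[
\frac1{\log n}\sum_{L=1}^n\frac1L\,\delta_{G_L}
\]
converge weakly to $\NN(0,\sigma^2)$ with probability one.
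\end{cor}
{\bf Proof of Corollary \ref{as}}. Let $\varphi$ be bounded and $1$-Lipschitz. For $k\leq l$, identity (\ref{cov}) gives $|\Cov[\varphi(G_k),\varphi(G_l)]|\leq K^2(k/l)^{d/2}$. Hence the variance of $(\log n)^{-1}\sum_{L\leq n}\varphi(G_L)/L$ is $O(1/\log n)$, while its mean has the required limit by Theorem \ref{crit}. The Borel-Cantelli lemma yields almost sure convergence along $n_j=\lceil e^{j^2}\rceil$. This extends to all $n$, since $\varphi$ is bounded and $\log n_{j+1}/\log n_j\to1$. It remains to let $\varphi$ run through a countable convergence determining family.
\fin

\section{Application to periodic elastic media}\label{s:elastic}

Let $w:\R\times\R^m\to\R$ be continuous, and consider the random potentials $W_x(t)=w(t,g_x)$. We make the following assumptions.
\begin{itemize}
\item[$(W_1)$] The function $w(t,y)$ is $1$-periodic in $t$ and of class $\mathcal{C}^2$ in $y$. Its gradient and its Hessian in $y$ have norm at most $K$.
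\item[$(W_2)$] For every $s\in\R$, the random functions $W_0(\cdot+s)$ and $W_0$ have the same law.
\end{itemize}
The model of the introduction corresponds to $w(t,y)=-\lambda\cos2\pi(t-\Phi(y))$, where $\Phi$ is the standard normal distribution function. Another example is the vortex-free XY model in a Gaussian random field, for which $w(t,y)=-\lambda(y_1\cos2\pi t+y_2\sin2\pi t)$.

Write $\EE(\phi,\psi)=\sum_{x\sim y}(\phi_x-\phi_y)(\psi_x-\psi_y)$ and $\EE(\phi)=\EE(\phi,\phi)$. For a finite set $U$, let $\EE_U$ be the same sum restricted to the edges with at least one endpoint in $U$. Given boundary values $b$ outside $U$, we set
\[
F_U^b=-\frac1\beta\log\int_{\R^U}\exp\Big(-\frac\beta2\EE_U(\phi)-\beta\sum_{x\in U}W_x(\phi_x)\Big)d\phi,
\]
where $\phi=b$ outside $U$, and $F_U=F_U^0$. As $\beta\to\infty$, these quantities converge to the corresponding minimal energies, which serve as their definition for $\beta=\infty$. When $\beta<\infty$, we denote by $\pi_\Lambda$ the Gibbs measure associated with $F_\Lambda$, and by $\langle\cdot\rangle_\Lambda$ the mean under $\pi_\Lambda$.

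\begin{thm}\label{main}
Let $d\leq3$ and $\beta\in(0,\infty]$, and assume $(W_1)$ and $(W_2)$. Then $L^{-d}\Var[F_{\Lambda_L}]$ converges to a finite limit $\sigma^2$, and
\[
\frac{F_{\Lambda_L}-E[F_{\Lambda_L}]}{L^{d/2}}\,\overset{\rm law}{\longrightarrow}\,\NN(0,\sigma^2),\quad\mbox{as $L\to\infty$}.
\]
The conclusion of Corollary \ref{as} holds as well. Moreover, $\sigma^2>0$ unless $W_0$ is almost surely a constant function.
\end{thm}

We shall use repeatedly the statistical tilt symmetry of Schulz, Villain, Br\'ezin and Orland \cite{SVBO}. For a deterministic $h:\Z^d\to\R$, put $W^h_x=W_x(\cdot+h_x)$. By $(W_2)$, the family $W^h$ has the same law as $W$. If $h$ is harmonic in $U$ and equal to $b$ outside $U$, the change of variables $\phi\mapsto\phi+h$ gives
\begin{equation}\label{sts}
F_U^b[W]=\frac12\EE_U(h)+F_U[W^h].
\end{equation}
In particular, the limit law in Theorem \ref{main} is the same for all deterministic boundary values.

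In the next two lemmas, we fix $\beta_0>0$ and let $\beta\in[\beta_0,\infty)$. The letter $C$ denotes constants which may depend on $d$, $K$, $\beta_0$ and $\delta$, but not on $\beta$ or $\Lambda$. We put
\[
\zeta=1-\frac d4,\qquad \|\xi\|_{16}=\big(E\langle|\xi|^{16}\rangle_\Lambda\big)^{1/16}.
\]
These lemmas are a local, positive temperature version of height estimates from \cite{DEHP}.

\begin{lemma}\label{l:test}
If $h:\Z^d\to\R$ vanishes outside a set $S\subset\Lambda$, then
\[
\|\EE(\phi,h)\|_{16}\leq C\,\EE(h)^{1/2}|S|^{1/4}.
\]
\end{lemma}
{\bf Proof}. We may assume that $\EE(h)=1$. Completing the square, we get for $t>0$
\[
\big\langle e^{\beta t\EE(\phi,h)}\big\rangle_\Lambda=e^{\beta(t^2/2+\xi_t)},\qquad\xi_t=F_\Lambda[W]-F_\Lambda[W^{th}].
\]
Conditionally on $\{g_x\}_{x\notin S}$, the two terms of $\xi_t$ have the same law, and the first one is a $K|S|^{1/2}$-Lipschitz function of $\{g_x\}_{x\in S}$. By (\ref{conc}), $P(\xi_t>u)\leq2e^{-u^2/(8K^2|S|)}$. On the other hand, $\pi_\Lambda(\EE(\phi,h)>t)\leq e^{\beta(\xi_t-t^2/2)}$. Taking $u=t^2/4$, we obtain
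\[
E\big[\pi_\Lambda(\EE(\phi,h)>t)\big]\leq e^{-\beta_0t^2/4}+2e^{-t^4/(128K^2|S|)}.
\]
The same holds for $-h$, and the lemma follows by integration.
\fin

\begin{lemma}\label{l:height}
Let $d\leq3$ and $\delta\in(0,1)$. If $x_0$ is $\delta$-interior to a cube $\Lambda$ of side $L$, and if $1\leq r_0\leq\delta L/20$, then
\[
\Big\|\max_{y\in\CC(x_0,r_0)}|\phi_y-\phi_{x_0}|\Big\|_{16}\leq Cr_0^\zeta.
\]
\end{lemma}
{\bf Proof}. For a finite set $V$, let $\mathsf{G}_V$ be the Green function with zero boundary values, so that $\EE(\phi,\mathsf{G}_Vf)=\sum_x\phi_xf_x$ whenever $\phi$ vanishes outside $V$. We need two standard facts, see \cite[Section 6.3]{LL}, both elementary when $d=1$. First, for fixed $\kappa$, we have $\mathsf{G}_{\CC(0,\kappa r)}(0,y)\leq C_\kappa r^{2-d}$ if $|y|_\infty\geq r/2$. Second, a function which is harmonic and bounded by $1$ on $\CC(0,r/2)$ is $(C/r)$-Lipschitz on $\CC(0,r/4)$.

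Let $\kappa=\max(10,4/\delta)$ and $r\geq1$. Suppose that
\[
\CC(x,r)\subset V'\subset V\subset\Lambda\cap\CC(x,\kappa r),
\]
and put $\Upsilon=\mathsf{G}_V-\mathsf{G}_{V'}$. This kernel is harmonic in each variable on $V'$. By the maximum principle and the first fact, $0\leq\Upsilon\leq Cr^{2-d}$ on $\CC(x,r/2)^2$. Furthermore, $\EE(\Upsilon f)=f\cdot\Upsilon f$ for $f$ supported in $V'$. Therefore $\EE(\Upsilon\1_x)\leq Cr^{2-d}$. Applying the second fact in both variables, we also get $\EE(\Upsilon(\1_x-\1_y))\leq C|x-y|_\infty^2r^{-d}$ for $|x-y|_\infty\leq r/4$. For such $y$, Lemma \ref{l:test} now gives
\begin{align}
&\|\EE(\phi,\Upsilon\1_x)\|_{16}\leq Cr^\zeta,\label{mono}\\
&\|\EE(\phi,\Upsilon(\1_x-\1_y))\|_{16}\leq C|x-y|_\infty\,r^{\zeta-1}.\label{dip}
\end{align}

Take distinct points $x,y\in\CC(x_0,r_0)$, and let $k=|x-y|_\infty$ and $V_0=\CC(x,4k)$. Note that $4k\leq\delta L/2$ and $\CC(x,\delta L/2)\subset\Lambda$. We write
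\[
\phi_x-\phi_y=\EE\big(\phi,(\mathsf{G}_\Lambda-\mathsf{G}_{V_0})(\1_x-\1_y)\big)+\EE(\phi,\mathsf{G}_{V_0}\1_x)-\EE(\phi,\mathsf{G}_{V_0}\1_y).
\]
In the first term, we go from $V_0$ to $\Lambda$ through the cubes $\CC(x,2^j4k)$ of radius at most $\delta L/2$, and we apply (\ref{dip}) at each step. Since $\zeta<1$, the total is at most $Ck^\zeta$. In the second term, we go from $\CC(x,1)$ to $V_0$ through the cubes $\CC(x,2^j)$ with $2^j\leq k$, and we apply (\ref{mono}). The initial term $\EE(\phi,\mathsf{G}_{\CC(x,1)}\1_x)$ has bounded norm by Lemma \ref{l:test}. Since $\zeta>0$, the total is again at most $Ck^\zeta$. The third term is treated in the same way, with cubes centered at $y$. Thus
\[
\|\phi_x-\phi_y\|_{16}\leq C|x-y|_\infty^\zeta.
\]
Finally, we join each point of $\CC(x_0,r_0)$ to $x_0$ through its successive approximations, rounded towards $x_0$, in the grids $x_0+2^j\Z^d$. At level $j$, with $2^j\leq r_0$, there are at most $C(r_0/2^j)^d$ links, each of length at most $2^j$. The norm of the maximum is therefore bounded by
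\[
C\sum_{j:\,2^j\leq r_0}(r_0/2^j)^{d/16}\,2^{j\zeta}\leq Cr_0^\zeta,
\]
because $d/16<\zeta$ for $d\leq3$.
\fin

We come to the estimate on which the application rests.

\begin{prop}\label{p:glue}
Under the assumptions of Theorem \ref{main}, the free energies $F_\Lambda$ satisfy $(A_0)$ and $(A_1)$.
\end{prop}
{\bf Proof of Proposition \ref{p:glue}}. Condition $(A_0)$ follows from $(W_1)$, the concavity being preserved by H\"older's inequality when $\beta<\infty$, and by passing to the limit when $\beta=\infty$. We first prove $(A_1)$ for $\beta\in[\beta_0,\infty)$, with constants independent of $\beta$. Let
\[
B=\Lambda_\ell,\qquad Q=\{1-\ell,\ldots,2\ell\}^d,\qquad U=Q\setminus B,
\]
and let $\partial Q$ be the set of points outside $Q$ with a neighbour in $Q$. Then $Q\cup\partial Q\subset\CC(0,3\ell)$, and no edge joins $B$ to $\partial Q$. We suppose that the sides of $\Lambda$ and $\Lambda'$ are at least $60\ell/\delta$. Set $t_*=A_*\ell^\zeta$ and $I=[-t_*,t_*]$, where $A_*\geq2$ will be chosen below.

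\medskip
\noindent{\it Step 1: the interaction across the annulus.} For $a\in\R^B$ and $b\in\R^{\partial Q}$, let $\Psi(a,b)$ be the free energy of $U$ with boundary values $a$ on $B$ and $b$ on $\partial Q$. We have
\[
\frac{\partial^2\Psi}{\partial a_x\partial b_y}=-\beta\sum_{x',y'\in U:\ x'\sim x,\ y'\sim y}\Cov(\phi_{x'},\phi_{y'}),
\]
the covariances being taken under the Gibbs measure in $U$. The density $p$ of this measure satisfies $p(\phi\vee\psi)p(\phi\wedge\psi)\geq p(\phi)p(\psi)$, whatever the potentials are. By the FKG inequality \cite{FKG,Preston}, the covariances are nonnegative. Consequently,
\[
\Theta(a,a';b,b')=\Psi(a,b')+\Psi(a',b)-\Psi(a,b)-\Psi(a',b')\geq0
\]
whenever $a\leq a'$ and $b\leq b'$ coordinatewise. Identifying a real number with a constant function, put $J=\Theta(-t_*,t_*;-t_*,t_*)$. As $\Theta$ is additive in each of its two pairs of arguments, we have for $a\in I^B$ and $b\in I^{\partial Q}$
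\begin{equation}\label{split}
0\leq\Psi(a,-t_*)+\Psi(-t_*,b)-\Psi(-t_*,-t_*)-\Psi(a,b)\leq J.
\end{equation}
The mean of $J$ can be computed exactly. Let $h$ be harmonic in $U$, equal to $1$ on $B$ and to $0$ outside $Q$. Comparison with a linear interpolation shows that $\EE(h)\leq C\ell^{d-2}$. By (\ref{sts}), $E[\Psi(t,t')]=\frac12(t-t')^2\EE(h)+E[F_U]$ for constants $t$ and $t'$. Hence
\begin{equation}\label{J}
E[J]=4t_*^2\,\EE(h)\leq CA_*^2\,\ell^{2\zeta+d-2}=CA_*^2\,|B|^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 2: comparison of the two Gibbs measures.} Fix $x_*\in\partial Q$. Given a configuration $\phi$, let $a$ and $b$ be the restrictions of $\phi-\lfloor\phi_{x_*}\rfloor$ to $B$ and to $\partial Q$, and define the event
\[
\GG=\{a\in I^B,\ b\in I^{\partial Q}\}.
\]
Let $H_B(a)$ be the energy carried by the sites of $B$ and by the edges inside $B$. By periodicity, under either of $\pi_\Lambda$ and $\pi_{\Lambda'}$, the density of $a$ given the values of $\phi$ outside $Q$ is proportional to $e^{-\beta(H_B(a)+\Psi(a,b))}$. Let $\nu$ be the probability measure on $I^B$ with density proportional to $e^{-\beta(H_B(a)+\Psi(a,-t_*))}$. By (\ref{split}), the law of $a$ given $\GG$ and the values outside $Q$ lies between $e^{-\beta J}\nu$ and $e^{\beta J}\nu$. This remains true after averaging over these values. Thus, for every measurable $f\geq0$,
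\begin{equation}\label{dom}
\langle f(a)\rangle_\Lambda\geq\pi_\Lambda(\GG)\,e^{-2\beta J}\,\langle f(a)\,|\,\GG\rangle_{\Lambda'}.
\end{equation}
For $z\in(\R^m)^B$, the variation of the energy
\[
\Delta=\sum_{x\in B}\big(w(\phi_x,g_x+z_x)-w(\phi_x,g_x)\big)
\leq\sum_{x\in B}z_x\cdot\nabla_yw(\phi_x,g_x)+\frac K2|z|^2
\]
is a function of $a$, again by periodicity. From (\ref{dom}) and Jensen's inequality, we infer that
\[
F_\Lambda(g+z)-F_\Lambda(g)=-\frac1\beta\log\langle e^{-\beta\Delta}\rangle_\Lambda
\leq2J-\frac1\beta\log\pi_\Lambda(\GG)+\langle\Delta\,|\,\GG\rangle_{\Lambda'}.
\]
Now $D_xF_{\Lambda'}=\langle\nabla_yw(\phi_x,g_x)\rangle_{\Lambda'}$, and conditioning on $\GG$ changes this mean by at most $2K\pi_{\Lambda'}(\GG^c)$. It follows that
\begin{align}
F_\Lambda(g+z)-F_\Lambda(g)\leq{}&z\cdot DF_{\Lambda'}(g)+\frac K2|z|^2\notag\\
&+2J-\frac1\beta\log\pi_\Lambda(\GG)+2K\pi_{\Lambda'}(\GG^c)|B|^{1/2}|z|.\label{almost}
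\end{align}

\medskip
\noindent{\it Step 3: choice of the constants.} Let $\delta'=\min(\delta/4,\delta/(2K))$. The event $\GG$ occurs as soon as $|\phi_y-\phi_0|\leq(t_*-1)/2$ on $\CC(0,3\ell)$. By Lemma \ref{l:height}, we can choose $A_*$, independently of $\ell$, so that $E[\pi_\Lambda(\GG^c)]$ and $E[\pi_{\Lambda'}(\GG^c)]$ are at most $\delta'^2$. By Markov's inequality and (\ref{J}), with probability at least $1-\delta$ we have
\[
\pi_\Lambda(\GG^c)\leq\delta',\qquad\pi_{\Lambda'}(\GG^c)\leq\delta',\qquad J\leq2CA_*^2\delta^{-1}|B|^{1/2}.
\]
On this event, (\ref{almost}) implies (\ref{glue}) for all $z$, with $A=1+4CA_*^2/\delta+1/\beta_0$.

\medskip
\noindent{\it Step 4: zero temperature.} Take $\beta_0=1$ and let $\beta\to\infty$ through the integers. With probability at least $1-\delta$, the event of Step 3 occurs for infinitely many $\beta$. The free energies converge pointwise. Since they are concave up to a fixed quadratic term, their gradients converge at every point where the limit is differentiable, hence almost surely. Therefore (\ref{glue}) passes to the limit.
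\fin

\noindent
{\bf Proof of Theorem \ref{main}}. By Proposition \ref{p:glue}, Theorem \ref{crit} and Corollary \ref{as} apply. The positivity of $\sigma^2$ is established in Proposition \ref{p:pos} below.
\fin

\section{Non-degeneracy of the limit}\label{s:pos}

Following Wehr and Aizenman \cite{WA}, we bound the variance from below by projecting $F_\Lambda$ on disjoint blocks. A single site is not expected to suffice in the random-phase model, because of the symmetry $(W_2)$, so we use large blocks. We write $\|W_x\|=\max_t|W_x(t)|$, which is at most $\max_t|w(t,0)|+K|g_x|$. Constants may now depend on $w$.

\begin{prop}\label{p:pos}
Under the assumptions of Theorem \ref{main}, suppose that $W_0$ is non-constant with positive probability. Then $\sigma^2>0$.
\end{prop}

We first show that a change in the law of the disorder can lower the free energy of a block by a multiple of its volume.

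\begin{lemma}\label{l:q}
Under the assumptions of Proposition \ref{p:pos}, there exist $c,C_1>0$ such that the following holds for every cube $S$ of large enough side $n$. There is a function $q\geq0$ of $\{g_x\}_{x\in S}$ with $E[q]=1$, $E[q^2]<\infty$, and
\[
\max_{x\in S}E\big[q\|W_x\|\big]\leq C_1,\qquad E[qF_S]\leq E[F_S]-cn^d.
\]
\end{lemma}
{\bf Proof}. {\it Case $\beta<\infty$.} Put $\eta_x(t)=e^{-\beta W_x(t)}/E[e^{-\beta W_0(0)}]$. By $(W_2)$, $E[\eta_x(t)]=1$ for all $t$. Also, $\max_t\eta_x(t)$ has moments of all orders. Let $\psi$ be the Gaussian field vanishing outside $S$ with density proportional to $e^{-\beta\EE(\psi)/2}$, and set
\[
q=E_\psi\Big[\prod_{x\in S}\eta_x(\psi_x)\Big].
\]
The marginal of $q$ on a subset of $S$ is obtained by restricting the product to this subset, so the moment conditions are satisfied. Since $\beta F_S+\log q$ is deterministic and $E[\log q]\leq0$,
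\[
\beta\big(E[F_S]-E[qF_S]\big)=E[q\log q]-E[\log q]\geq E[q\log q].
\]
Relative entropy with respect to a product measure is superadditive, and $S$ contains at least $n^d/3$ disjoint pairs of neighbours. It is therefore enough to bound $E[q_2\log q_2]$ from below, where $q_2$ is the marginal of $q$ on such a pair $x\sim y$.

By assumption, there is an integer $j\neq0$ such that $Z_x=\int_0^1\eta_x(t)e^{-2\pi ijt}dt$ satisfies $v=E[|Z_x|^2]>0$. From $(W_2)$ we get $E[Z_x]=0$ and $E[\eta_x(t)\overline{Z_x}]=ve^{2\pi ijt}$. As $\Var[\psi_x-\psi_y]\leq1/\beta$, the variable $f=\overline{Z_x}Z_y$ satisfies
\[
E[(q_2-1)f]=v^2E_\psi\big[e^{2\pi ij(\psi_x-\psi_y)}\big]\geq v^2e^{-2\pi^2j^2/\beta}.
\]
On the other hand, the Cauchy-Schwarz inequality gives
\[
\big|E[(q_2-1)f]\big|^2\leq E\big[(\sqrt{q_2}+1)^2|f|^2\big]\,E\big[(\sqrt{q_2}-1)^2\big]\leq C\,E[q_2\log q_2],
\]
with $C$ independent of $n$, $x$ and $y$. This is the required bound.

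\medskip
{\it Case $\beta=\infty$.} Let $w_*=\inf_yw(0,y)\in[-\infty,\infty)$. By $(W_2)$ and continuity, $W_0\geq w_*$ everywhere, almost surely. For independent copies $W_1,\ldots,W_k$ of $W_0$, define
\[
e_k=E\Big[\min_{t\in\R^k}\Big(\sum_{i=1}^kW_i(t_i)+\frac12\sum_{i=1}^{k-1}(t_{i+1}-t_i)^2\Big)\Big].
\]
We claim that $e_k>kw_*$ for some $k$. This is clear if $w_*=-\infty$. Otherwise $P(W_0(0)>w_*)>0$, because $W_0$ is not almost surely constant. Hence $P(W_0>w_*\mbox{ on }[0,1/k])>0$ for $k$ large. With positive probability, we then have $W_i>w_*$ on $[(i-1)/k,i/k]$ for every $i$. On this event, the $W_i$ do not take the value $w_*$ at a common point. The minimum, which is attained, thus exceeds $kw_*$, and the claim follows.

Choose $c>0$ and a ball $O\subset\R^m$ on which $w(0,\cdot)\leq e_k/k-2c$, and let $q$ be proportional to $\prod_{x\in S}\1_{\{g_x\in O\}}$. The configuration $\phi=0$ shows that $E[qF_S]\leq(e_k/k-2c)n^d$. Covering all but $O(n^{d-1})$ sites of $S$ by disjoint paths of $k$ sites shows that $E[F_S]\geq(e_k/k)n^d-O(n^{d-1})$. The lemma is proved.
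\fin

\noindent
{\bf Proof of Proposition \ref{p:pos}}. Let $S\subset\Lambda=\Lambda_L$ be a cube of side $n$ whose points are all $\frac14$-interior, with $L\geq80n$, and let $q$ be given by Lemma \ref{l:q}. We are going to show that
\begin{equation}\label{compare}
E[qF_\Lambda]-E[F_\Lambda]\leq E[qF_S]-E[F_S]+Cn^{d-(1-\zeta)/2}.
\end{equation}
The constant will depend on $q$ only through $C_1$, and it will be uniform in $\beta\in[\beta_0,\infty)$. The case $\beta=\infty$ then follows by dominated convergence, with $q$ fixed. So we assume that $\beta<\infty$.

We begin with a deterministic estimate. Let $\chi:\Z^d\to\R$, and put $\mathcal{V}=|S|+\sum_{x\in S}\|W_x\|$. Under the Gibbs measure in $S$ with boundary values $\chi$, a comparison with Gaussian integrals gives
\[
\big\langle e^{\beta\EE_S(\phi)/4}\big\rangle\leq2^{|S|/2}\exp\Big(2\beta\sum_{x\in S}\|W_x\|+\frac\beta4\EE_S(\chi)\Big),
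\]
whence $\langle\EE_S(\phi)\rangle\leq C\mathcal{V}+\EE_S(\chi)$. We make the changes of variables $\phi\mapsto\phi\pm\chi$, and apply the inequalities of Jensen and Cauchy-Schwarz. This leads to
\begin{equation}\label{bc}
|F_S^\chi-F_S|\leq2\sum_{x\in S:\,\chi_x\neq0}\|W_x\|+C\EE_S(\chi)+C\big(\mathcal{V}\,\EE_S(\chi)\big)^{1/2}.
\end{equation}

Let $\tilde g$ be obtained from $g$ by replacing the coordinates in $S$ with an independent sample of density $q$ relative to their Gaussian law. By Jensen's inequality,
\[
F_\Lambda(\tilde g)-F_\Lambda(g)=-\frac1\beta\log\Big\langle e^{-\beta(F_S^\phi(\tilde g)-F_S^\phi(g))}\Big\rangle_\Lambda\leq\big\langle F_S^\phi(\tilde g)-F_S^\phi(g)\big\rangle_\Lambda,
\]
where the Gibbs measure is that of $g$. Fix $x_0\in S$, and define
\[
\chi_x=\big(\phi_x-\lfloor\phi_{x_0}\rfloor\big)\max\big(0,1-n^{-\zeta}{\rm dist}(x,S^c)\big).
\]
By periodicity, $F_S^\phi=F_S^\chi$. Inside $S$, the function $\chi$ is supported in a deterministic layer of $O(n^{d-1+\zeta})$ sites. Lemma \ref{l:height}, used with $r_0=1$ and with $r_0=n$, shows that each edge touching this layer contributes $O(1)$ to $E\langle\EE_S(\chi)\rangle_\Lambda$. Hence this mean is $O(n^{d-1+\zeta})$. We apply (\ref{bc}) to $g$ and to $\tilde g$, and take expectations. Since $E[\mathcal{V}]=O(n^d)$ in both cases, we obtain (\ref{compare}).

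As $\zeta<1$, Lemma \ref{l:q} and (\ref{compare}) allow us to fix $n$ so large that $\Cov[q,F_\Lambda]\leq-1$. Then
\[
\Var\big[E[F_\Lambda\,|\,g_x,\,x\in S]\big]\geq1/E[q^2].
\]
For large $L$, the cube $\Lambda$ contains at least $(L/(4n))^d$ disjoint cubes $S$ of this kind, for which we may use translates of the same $q$. The corresponding centered conditional expectations are the projections of $F_\Lambda$ on mutually orthogonal subspaces. We conclude that $\sigma^2\geq(4n)^{-d}/E[q^2]>0$.
\fin

Let us close with the reason for the restriction $d\leq3$. Theorem \ref{crit} and the first two steps of the proof of Proposition \ref{p:glue} are valid in all dimensions, with $E[J]\leq Ct_*^2\ell^{d-2}$. For $d=4$, this is $O(|B|^{1/2})$ only if $t_*$ stays bounded, whereas the proof of Lemma \ref{l:height} then produces a logarithm. For $d\geq5$, it is too large even for bounded $t_*$. Our method therefore says nothing about (\ref{clt}) when $d\geq4$.

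\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr (1990). Rounding effects of quenched randomness on first-order phase transitions. {\it Comm. Math. Phys.} {\bf 130}, 489--528.

\bibitem{BNT} B. Bercu, I. Nourdin and M. S. Taqqu (2010). Almost sure central limit theorems on the Wiener space. {\it Stochastic Process. Appl.} {\bf 120}, 1607--1628.

\bibitem{CO} J. L. Cardy and S. Ostlund (1982). Random symmetry-breaking fields and the XY model. {\it Phys. Rev. B} {\bf 25}, 6899--6909.

\bibitem{Ch09} S. Chatterjee (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\it Probab. Theory Related Fields} {\bf 143}, 1--40.

\bibitem{Ch19} S. Chatterjee (2019). Central limit theorem for the free energy of the random field Ising model. {\it J. Stat. Phys.} {\bf 175}, 185--202.

\bibitem{DHP} P. Dario, M. Harel and R. Peled (2024). Quantitative disorder effects in low-dimensional spin systems. {\it Comm. Math. Phys.} {\bf 405}.

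\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled (2024). Minimal surfaces in random environment. arXiv:2401.06768.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre (1971). Correlation inequalities on some partially ordered sets. {\it Comm. Math. Phys.} {\bf 22}, 89--103.

\bibitem{FL} H. Fukuyama and P. A. Lee (1978). Dynamics of the charge-density wave. I. Impurity pinning in a single chain. {\it Phys. Rev. B} {\bf 17}, 535--541.

\bibitem{GL} T. Giamarchi and P. Le Doussal (1995). Elastic theory of flux lattices in the presence of weak disorder. {\it Phys. Rev. B} {\bf 52}, 1242--1270.

\bibitem{LP} M. T. Lacey and W. Philipp (1990). A note on the almost sure central limit theorem. {\it Statist. Probab. Lett.} {\bf 9}, 201--205.

\bibitem{Larkin} A. I. Larkin (1970). Effect of inhomogeneities on the structure of the mixed state of superconductors. {\it Sov. Phys. JETP} {\bf 31}, 784--786.

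\bibitem{LL} G. F. Lawler and V. Limic (2010). {\it Random Walk: A Modern Introduction}. Cambridge University Press.

\bibitem{NP} I. Nourdin and G. Peccati (2009). Stein's method on Wiener chaos. {\it Probab. Theory Related Fields} {\bf 145}, 75--118.

\bibitem{NPbook} I. Nourdin and G. Peccati (2012). {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2009). Second order Poincar\'e inequalities and CLTs on Wiener space. {\it J. Funct. Anal.} {\bf 257}, 593--609.

\bibitem{Preston} C. J. Preston (1974). A generalization of the FKG inequalities. {\it Comm. Math. Phys.} {\bf 36}, 233--241.

\bibitem{SVBO} U. Schulz, J. Villain, E. Br\'ezin and H. Orland (1988). Thermal fluctuations in some random field models. {\it J. Stat. Phys.} {\bf 51}, 1--27.

\bibitem{Su} Z.-Y. Su (2026). How to improve on the Efron-Stein inequality. arXiv:2611.31241.

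\bibitem{WA} J. Wehr and M. Aizenman (1990). Fluctuations of extensive functions of quenched random couplings. {\it J. Stat. Phys.} {\bf 60}, 287--306.

\end{thebibliography}

\end{document}
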